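# Minimax-optimal regret in linear MDPs with log log K batches

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known algorithms with $\sqrt K$ regret in linear Markov decision processes update their policy $O(dH\log K)$ times, while the known lower bounds grow only like $\log\log K$. We close this gap. We obtain regret $\tilde O(d\sqrt{H^3K})$, up to a lower-order term, with $O(dH\log\log K)$ switches between deterministic policies. A second tuning of the algorithm uses $O(H/\log_dK+\log\log K)$ batches. Each count matches the corresponding lower bound, and no reachability assumption is needed. The method extends the minimax grid of Perchet, Rigollet, Chassang and Snowberg from arms to policies.

## 1. Introduction

### Setting

There are $K$ episodes of $H$ steps, each starting from a fixed state $s_1$. An i.i.d. initial state is covered by adding one step. The state set $\mathcal S$ and the action sets $A_h(s)$ are finite but arbitrarily large.

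Write $z_h=(s_h,a_h)$. Given $z_h$, the reward $R_h\in[0,1]$ and the state $s_{h+1}$ are drawn independently of the past. Put
$$r_h(z)=E[R_h\mid z_h=z],\qquad P_hV(z)=E[V(s_{h+1})\mid z_h=z].$$
The MDP is **linear** if the learner knows, for each $h$, a vector space $\mathcal L_h$ of dimension at most $d$ that contains $r_h$ and $P_hV$ for every $V$. In the usual formulation [2], $\mathcal L_h$ is the span of the feature coordinates.

All policies below are deterministic and Markov. Let $J(\pi)$ be the expected total reward of $\pi$, and let $V_h^*,Q_h^*$ be the optimal value functions. The **regret** is the sum of $V_1^*(s_1)-J(\pi)$ over the $K$ policies played. A **switch** is a change of policy between consecutive episodes. A **batch** is a run of episodes whose policies are all chosen before it starts.

### Previous results

*Upper bounds.* Gao, Xie, Du and Yang [3] and Wang, Zhou and Gu [4] obtained regret $\tilde O(\sqrt{d^3H^4K})$ with $O(dH\log K)$ switches. He, Zhao, Zhou and Gu [5] improved the regret to $\tilde O(d\sqrt{H^3K}+d^7H^8)$ with $O(dH\log(HK))$ updates. For large $K$, this matches the regret lower bound $\Omega(d\sqrt{H^3K})$ of [6]. These algorithms choose their update times by monitoring the data. A recent model-based algorithm [7] makes $O(H\log\log K)$ oracle calls, but its regret bound for linear MDPs is of order $K^{3/4}$.

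*Lower bounds.* Let $T=KH$. Qiao and Wang [8] showed that an algorithm with regret $\tilde O(\sqrt{\mathrm{poly}(d,H)T})$ on all linear MDPs needs

- $\Omega(dH\log\log T)$ switches, if it uses deterministic policies;
- $\Omega(H/\log_dT+\log\log T)$ batches.

The survey [9, §7.2] records the gap between $\log T$ and $\log\log T$ as unresolved.

*Related cases.* For tabular MDPs with $S$ states and $A$ actions, $O(HSA\log\log T)$ switches suffice [10], and so do $O(H+\log\log K)$ batches [11]. The batch lower bound of [11], for regret $\tilde O(\mathrm{poly}(S,A,H)\sqrt K)$, is $\Omega(H/\log_AK+\log\log K)$.

For reward-free exploration of linear MDPs, $H$ batches suffice, with a reachability assumption [8] or without one [12]. Exploring in this way and then committing gives regret of order $K^{2/3}$ at best.

### The new result

Let $d\ge2$, $K\ge4$, $\delta\in(0,1/2)$ and $\iota=\log(dHK/\delta)$. Let $B\ge2$ be an integer with $B\ge\min(d,|A_h(s)|)$ for all $h,s$. One can always take $B=d$. All implied constants are absolute.

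**Theorem 1.** For each integer $L\ge1$ there is an algorithm, with batch sizes fixed in advance, that uses at most
$$2\lceil H/L\rceil+\log_2\log_2K\ \text{ batches}$$
and at most
$$2dB^{L-1}\lceil H/L\rceil+2dH\log_2\log_2K\ \text{ switches}.$$
On every linear MDP, with probability at least $1-\delta$, its regret is
$$O\Big(d\sqrt{H^3K\iota}+B^{6(L-1)}d^{28}H^{12}\iota^{3/2}K^{5/12}\Big).$$

Two choices of $L$ close the two gaps.

**(a) Optimal switching cost.** With $L=1$ there are at most $2dH(1+\log_2\log_2K)$ switches and $2H+\log_2\log_2K$ batches.

**(b) Optimal batch complexity.** With $L=1+\lfloor(\log_BK)/144\rfloor$ there are $O(H/\log_BK+\log\log K)$ batches. The second regret term becomes $d^{28}H^{12}\iota^{3/2}K^{11/24}$.

In both cases Young's inequality bounds the regret by $O(d\sqrt{H^3K\iota})+\mathrm{poly}(d,H,\iota)$. Taking $d=SA$ and $B=A$ in (b) also shows that the tabular batch lower bound of [11] is attained, although with a worse dependence of the regret on $S$ and $A$ than in [11].

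The result is statistical: the algorithm is not computationally efficient, and its lower-order term is much larger than that of [5]. Also, [5] allows adversarial initial states, whereas we use the fixed-initial-state model of [8].

### Method

The key idea of Perchet et al. [1] is to eliminate inferior options on a grid in which a batch of length $n$ is followed by one of length about $\sqrt{Kn}$; see also [13]. If a batch evaluates all survivors to accuracy $n^{-1/2}$, the next batch costs $\sqrt K$ regret, and $\log\log K$ batches reach the horizon.

In an MDP, the experiment that evaluates all surviving policies depends on their unknown state distributions. We show that these distributions can be estimated once, coarsely, before the grid starts.

We write $J(\pi)$ as a known quantity plus expected Bellman residuals of mean size $\epsilon$. Our estimates integrate a function of mean size $\epsilon$ with error $\epsilon^{3/2}$. So $\epsilon\approx K^{-1/3}$ suffices, which takes about $K^{2/3}$ episodes. These episodes are affordable after $\sqrt K$ earlier episodes have removed the bad actions.

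We borrow policy elimination and the truncation of poorly explored states from [10–12], and policy discretization from [8]. Variance weighting follows [5, 6], the residual identity is as in [14], and the treatment of bias follows the analysis of misspecified linear bandits in [15].

## 2. Tools

Write $\langle x\rangle=\min(|x|,1)$ and $\mu(g)=\int g\,d\mu$. Let $p_h(g)=\max_\pi E^\pi g(z_h)$, where the maximum is over all policies. Changing only the action at step $h$ shows that, for every $\pi$,
$$E^\pi\max_a g(s_h,a)\le p_h(g).\tag{1}$$

### Two selection lemmas

Every nonempty compact set $X$ in a space of dimension at most $d$ has a **spanner** [16]. This is a basis of $\operatorname{span}X$, chosen from $X$, in which every element of $X$ has coordinates in $[-1,1]$. To find one, maximize the absolute determinant and apply Cramer's rule. When convenient, we pad a spanner with elements of $X$ to a list of length $d$.

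**Lemma 2.** Let $(\mu_\pi)$ be a finite family of sub-probability measures on the state-action pairs of step $h$, and let $\theta>0$. There are indices $\pi^1,\dots,\pi^d$ such that, for all $f\in\mathcal L_h$ with $\|f\|_\infty\le K$,
$$\max_i\mu_{\pi^i}(\langle f\rangle)\le\theta\quad\Longrightarrow\quad\max_\pi\mu_\pi(\langle f\rangle)\le d^2\theta .$$

*Proof.* The set $X_\pi=\{f\in\mathcal L_h:\|f\|_\infty\le K,\ \mu_\pi(\langle f\rangle)\le\theta\}$ is a compact neighbourhood of $0$. Let $(e_k^\pi)_k$ be a spanner of it, and let $(\lambda_k^\pi)_k$ be the dual basis. Then $|\lambda_k^\pi|\le1$ on $X_\pi$.

Take a spanner of the set of all the functionals $\lambda_k^\pi$, and let $\pi^1,\dots,\pi^d$ be the indices it uses. If $f\in\bigcap_iX_{\pi^i}$, then $|\lambda_k^\pi(f)|\le d$ for all $\pi,k$. Hence $\langle f\rangle\le d\sum_k\langle e_k^\pi\rangle$. Integrate against $\mu_\pi$. ∎

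The next lemma is the classical exchange argument of optimal design [17].

**Lemma 3.** Let $(M_\pi)$ be finitely many positive semidefinite $p\times p$ matrices with invertible sum, and let $m\ge2p$. There are indices $\pi^1,\dots,\pi^m$, possibly repeated, such that $\Sigma=\sum_iM_{\pi^i}$ is invertible and $\operatorname{tr}(\Sigma^{-1}M_\pi)\le1$ for all $\pi$.

*Proof.* Choose the indices to maximize $\det\Sigma$. The maximum is positive, since some $p$ or fewer of the matrices have trivial common kernel.

Some $i$ satisfies $\operatorname{tr}(\Sigma^{-1}M_{\pi^i})\le p/m\le1/2$. For $\Sigma'=\Sigma-M_{\pi^i}$ we then have $\det\Sigma'\ge\frac12\det\Sigma$ and $\Sigma'^{-1}\succeq\Sigma^{-1}$. Since $\det(I+X)\ge1+\operatorname{tr}X$ for $X\succeq0$,
$$\det\Sigma\ge\det(\Sigma'+M_\pi)\ge\tfrac12\det\Sigma\,\big(1+\operatorname{tr}(\Sigma^{-1}M_\pi)\big).\qquad∎$$

### A finite policy class

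Let $\Pi=\prod_h\Pi_h$, where $\Pi_h$ consists of two kinds of decision rules.

First, include a greedy rule for each element of a $1/(2HK)$-net of the sup-norm unit ball of $\mathcal L_h$. Then for every $f\in\mathcal L_h$, some $\pi_h\in\Pi_h$ satisfies
$$f(s,\pi_h(s))\ge\max_af(s,a)-\|f\|_\infty/(HK)\quad\text{for all }s.\tag{2}$$

Second, include rules $\xi_h^1,\dots,\xi_h^B$. At a state $s$, they list all actions if $|A_h(s)|\le B$. Otherwise they list a spanner of the functionals $f\mapsto f(s,a)$ on $\mathcal L_h$. In both cases,
$$\langle f(s,a)\rangle\le\sum_{k=1}^B\langle f(s,\xi_h^k(s))\rangle\quad\text{for all }f\in\mathcal L_h\text{ and all }s,a.\tag{3}$$

By the volume bound for nets, we can take $\log|\Pi_h|=O(d\iota)$. For every $f\in\mathcal L_h$,
$$p_h(|f|)\le2\max_{\pi\in\Pi}E^\pi|f(z_h)|+2\|f\|_\infty/K.\tag{4}$$
To see this, consider the control problem with the single reward $f_+$ at step $h$. Its optimal action-value function at each step $j<h$ lies in $\mathcal L_j$ and is bounded by $\|f\|_\infty$. Apply (2) to these functions, and to $f$ at step $h$. The resulting policy in $\Pi$ loses at most $\|f\|_\infty/K$. Do the same for $-f$ and add.

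### Fitting one step

Let $\mathcal G_h$ be the class of functions
$$\Big(1-\sum_{i=1}^d|f_i|\Big)_+\,\psi(f_0),\qquad f_i\in\mathcal L_h,\quad\|f_i\|_\infty\le K,$$
where $\psi(x)$ is one of $\langle x\rangle$, $\langle x_+\rangle$, $\langle x\rangle^2$.

Let $\mathcal V_h$ consist of the functions $s\mapsto g(s,\pi_h(s))$ and $s\mapsto\max_ag(s,a)$, for $g\in\mathcal G_h$ and $\pi_h\in\Pi_h$. Put $\mathcal V_{H+1}=\{0\}$.

All these functions take values in $[0,1]$ and are 2-Lipschitz in each $f_i$. So both classes have sup-norm $1/K$-nets of log-size $O(d^2\iota)$.

Consider a batch of $N\le K$ episodes. Let $\hat\rho_h$ be the empirical distribution of $z_h$ in the batch, and let $\rho_h$ be its expectation given the earlier batches. Define a norm and a rate by
$$\|f\|_h=\hat\rho_h(|f|)+\|f\|_\infty/N,\qquad \tau=C_0d^2\iota/N,$$
where $C_0$ is a large absolute constant. Call a transition kernel *linear* if it maps every $V$ into $\mathcal L_h$.

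**Lemma 4.** From the batch one can compute a linear kernel $\hat P_h$ and a $[0,1]$-valued $\hat r_h\in\mathcal L_h$ such that, with conditional probability at least $1-\delta/(4H)$:

- (a) $\rho_h(g)\le2\hat\rho_h(g)+\tau$ for all $g\in\mathcal G_h$;
- (b) $\|(\hat P_h-P_h)V\|_h\le\sqrt{\tau\rho_h(P_hV)}+\tau$ for all $V\in\mathcal V_{h+1}$;
- (c) $\|\hat r_h-r_h\|_h\le\sqrt\tau+\tau$.

*Proof.* Put $t=N\tau/64$. Let $X_i\in[0,1]$ be independent, with sum $S$ and $ES=m$. For fixed signs $\sigma_i$, Bernstein's inequality gives
$$\Big|\sum_i\sigma_i(X_i-EX_i)\Big|\le\sqrt{2tm}+t$$
with probability at least $1-2e^{-t}$. With all signs positive, this implies $m\le2S+4t$ and $S\le2m+2t$. A union bound gives (a) on the net of $\mathcal G_h$, with $4t/N$ in place of $\tau$.

Let $(z^i,R^i,s^i)$ be the pair, reward and next state at step $h$ of episode $i$. Condition on all the $z^i$. By Sauer's lemma, the functions in $\mathcal L_h$ produce at most $(N+1)^d$ sign patterns on these points, counting zero as positive. Put $S_V=\sum_iV(s^i)$. By a union bound, the kernel $P'=P_h$ satisfies
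$$\Big|\sum_i\sigma_i\big(V(s^i)-P'V(z^i)\big)\Big|\le2\sqrt{tS_V}+4t\tag{5}$$
for all these patterns and all $V$ in the net of $\mathcal V_{h+1}$.

Let $\hat P_h$ be a linear kernel satisfying all the constraints (5), or any linear kernel if none does. Taking the sign pattern of $(\hat P_h-P_h)V\in\mathcal L_h$ gives
$$N\hat\rho_h\big(|(\hat P_h-P_h)V|\big)\le4\sqrt{tS_V}+8t.$$
Bernstein's inequality without conditioning on the $z^i$ gives $S_V\le2N\rho_h(P_hV)+2t$ on the net.

Passing from the nets to the full classes changes each mean by $O(1/K)\le O(1/N)$. The sup-norm part of $\|\cdot\|_h$ adds at most $1/N$. These terms are absorbed by $\tau=64t/N$, which proves (a) and (b).

For (c), use the same construction with $R^i$ in place of $V(s^i)$. In total we used $\exp(O(d^2\iota))$ events, so a large $C_0$ gives the stated probability. ∎

## 3. An exploration sweep

Fix $L$ and put
$$D=B^{L-1},\qquad\kappa=5d^4D,\qquad G=H\kappa,\qquad\Gamma=32C_0G^4d^2\iota.$$
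Thus $\Gamma=O(d^{18}H^4D^4\iota)$. For a batch length $N$, put
$$\eta=16G^3\tau,\qquad\epsilon=\sqrt{\Gamma/N},\qquad\beta=16dH^2\epsilon .$$
Note that $\epsilon^2=32G^4\tau=2G\eta$.

**Proposition 5.** Let $N$ be a multiple of $dD$ with $\Gamma\le N\le K$. There is a procedure, called a *sweep*, that runs $\lceil H/L\rceil$ batches of $N$ episodes, each with at most $dD$ policies. It outputs

- measures $\hat\nu_h^\pi$, for $\pi\in\Pi$;
- functions $\hat Q_h\in\mathcal L_h$ with values in $[0,H-h+1]$;
- functions $b_h\ge1/K$ on $\mathcal S$.

With probability at least $1-\delta/4$, for all $h$,
$$|\hat\nu_h^\pi(g)-E^\pi g(z_h)|\le\epsilon\sqrt{p_h(g)}+\epsilon^2\qquad(\pi\in\Pi,\ g\in\mathcal G_h),\tag{6}$$
$$|\hat Q_h(s,a)-Q_h^*(s,a)|+1/K\le b_h(s)\ \text{ for all }s,a,\qquad p_h(b_h)\le\beta.\tag{7}$$

### The procedure

Split the steps into consecutive blocks of length $L$; the last block may be shorter. Each block receives one batch. For each step $j$ of the block, this batch produces $\hat P_j$, $\hat r_j$ and a $[0,1]$-valued function $\chi_j$.

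Think of $\chi_j(z_j)$ as the probability that an episode survives step $j$. Define the truncated measures
$$\nu_h^\pi(g)=E^\pi\big[\chi_1(z_1)\cdots\chi_{h-1}(z_{h-1})\,g(z_h)\big].$$
Let $\hat\nu_h^\pi$ be the same expression under the kernels $\hat P_1,\dots,\hat P_{h-1}$.

When a block starts at step $h$, the measures $\hat\nu_h^\pi$ are already known. Proceed as follows.

1. Apply Lemma 2 to $(\hat\nu_h^\pi)_{\pi\in\Pi}$ with $\theta=4d\eta$, obtaining $\pi^1,\dots,\pi^d$.
2. For each $(i,k_1,\dots,k_{L-1})\in[d]\times[B]^{L-1}$, play the following policy for $N/(dD)$ episodes. Follow $\pi^i$ through step $h$, use $\xi_{h+l}^{k_l}$ at each later step $h+l$ of the block, and use the rules $\xi^1$ afterwards. This policy belongs to $\Pi$.
3. For each step $j$ of the block, apply Lemma 4 to this batch. Take a spanner $f_{j,1},\dots,f_{j,d}$ of $\{f\in\mathcal L_j:\|f\|_j\le\eta\}$ and set
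$$\chi_j=\Big(1-\sum_i|f_{j,i}|\Big)_+.$$

Observe that $\|f\|_j\le\eta$ implies $\|f\|_\infty\le\eta N\le K$.

### Proof of Proposition 5

Assume that the conclusions of Lemma 4 hold at every step. This has probability at least $1-\delta/4$. We prove by induction over blocks that
$$\nu_j^\pi(1-\chi_j)\le\kappa\eta\quad\text{for all }\pi\in\Pi.\tag{$I_j$}$$
The bound is the same at every step, so errors do not compound.

We first record two consequences. Let $F=\sum_i|f_{j,i}|$. For $f\in\mathcal L_j$, the spanner property gives $|f|\le F\|f\|_j/\eta$. Also $\chi_jF\le\min(F,1)=1-\chi_j$. So $(I_1),\dots,(I_j)$ imply, for $\pi\in\Pi$ and $f\in\mathcal L_j$,
$$\nu_j^\pi(\chi_j|f|)\le\kappa\|f\|_j,\qquad E^\pi\Big[1-\prod_{l\le j}\chi_l(z_l)\Big]=\sum_{l\le j}\nu_l^\pi(1-\chi_l)\le G\eta.\tag{8}$$

**Step 1: estimation error.** Suppose $(I_j)$ holds for all $j<h$. Let $g\in\mathcal G_h$ and $u=\max_{\pi\in\Pi}\nu_h^\pi(g)$. We claim that
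$$|\hat\nu_h^\pi(g)-\nu_h^\pi(g)|\le G\sqrt{2\tau u}+\eta/2\quad\text{for all }\pi\in\Pi.\tag{9}$$

Define backwards
$$q_h^\pi=g,\qquad V_j^\pi(s)=q_j^\pi(s,\pi_j(s)),\qquad q_j^\pi=\chi_j\hat P_jV_{j+1}^\pi\quad(j<h).$$
Then $q_j^\pi\in\mathcal G_j$ and $V_j^\pi\in\mathcal V_j$. The numbers $y_j^\pi=\nu_j^\pi(q_j^\pi)$ satisfy
$$y_1^\pi=\hat\nu_h^\pi(g),\qquad y_h^\pi=\nu_h^\pi(g),\qquad y_j^\pi-y_{j+1}^\pi=\nu_j^\pi\big(\chi_j(\hat P_j-P_j)V_{j+1}^\pi\big).$$

Put $W=G\eta+\max_{j\le h,\,\pi\in\Pi}y_j^\pi$. Let $\pi'$ be a policy played in the batch for step $j<h$. The policy $\pi''$ that follows $\pi'$ through step $j$ and $\pi$ afterwards is in $\Pi$. By (8),
$$E^{\pi'}V_{j+1}^\pi(s_{j+1})\le y_{j+1}^{\pi''}+G\eta\le W.$$
Averaging over the batch gives $\rho_j(P_jV_{j+1}^\pi)\le W$. Now (8) and Lemma 4(b), summed over the steps, give
$$|y_j^\pi-y_h^\pi|\le G\sqrt{\tau W}+G\tau\quad\text{for all }j\le h,\ \pi\in\Pi.$$

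In particular,
$$W\le u+G\eta+G\sqrt{\tau W}+G\tau\le u+G\eta+\tfrac12W+\tfrac32G^2\tau.$$
Hence $W\le2u+3G\eta$. Since $G\sqrt{3G\eta\tau}+G\tau\le(\sqrt3/4+1/16)\eta\le\eta/2$, claim (9) follows.

If $u\le G\eta$, then $G\sqrt{2\tau u}\le\eta/\sqrt8$, so the error in (9) is at most $\eta$.

**Step 2: the selected policies work in the true MDP.** Let a block start at $h$, and suppose $(I_j)$ holds for $j<h$. We claim that, for $f\in\mathcal L_h$ with $\|f\|_\infty\le K$,
$$\max_i\nu_h^{\pi^i}(\langle f\rangle)\le3d\eta\quad\Longrightarrow\quad\max_{\pi\in\Pi}\nu_h^\pi(\langle f\rangle)\le5d^3\eta.\tag{10}$$

Suppose this fails. By continuity, we can scale $f$ down until the right-hand maximum equals $5d^3\eta$. The left-hand condition still holds. Since $5d^3\eta\le G\eta$, Step 1 estimates every $\nu_h^\pi(\langle f\rangle)$ to within $\eta$.

Therefore $\hat\nu_h^{\pi^i}(\langle f\rangle)\le4d\eta$ for every $i$. Lemma 2 gives $\hat\nu_h^\pi(\langle f\rangle)\le4d^3\eta$ for every $\pi\in\Pi$. It follows that $5d^3\eta\le4d^3\eta+\eta$, which is false because $d\ge2$.

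**Step 3: the induction.** Let $j$ be a step of this block, and let $f\in\mathcal L_j$ satisfy $\|f\|_j\le\eta$. Lemma 4(a) gives $\rho_j(\langle f\rangle)\le3\eta$. Define backwards, down to step $h$,
$$F_j=\langle f\rangle,\qquad\bar F_l(s)=\frac1B\sum_kF_l(s,\xi_l^k(s)),\qquad F_l=P_l\bar F_{l+1}\quad(l<j).$$

Each $F_l$ has the form $\langle f'\rangle$ with $f'\in\mathcal L_l$ and $\|f'\|_\infty\le K$. For $l<j$, take $f'=F_l$. So (3) gives $F_l(s,a)\le B\bar F_l(s)$. Hence $\nu_{l+1}^\pi(F_{l+1})\le B\nu_l^\pi(F_l)$, and
$$\nu_j^\pi(\langle f\rangle)\le D\,\nu_h^\pi(F_h).$$

By the construction of the batch,
$$\frac1d\sum_i\nu_h^{\pi^i}(F_h)\le\frac1d\sum_iE^{\pi^i}F_h(z_h)=\rho_j(\langle f\rangle)\le3\eta.$$
Thus (10) applies to $F_h$, and $\nu_j^\pi(\langle f\rangle)\le5d^3D\eta$ for all $\pi\in\Pi$. Since $1-\chi_j\le\sum_i\langle f_{j,i}\rangle$, this proves $(I_j)$ and completes the induction.

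**Step 4: the outputs.** By (8) and (9), the left side of (6) is at most $G\sqrt{2\tau p_h(g)}+\eta/2+G\eta$. This proves (6).

For $\pi\in\Pi$ and $f\in\mathcal L_h$, (8) gives $E^\pi|f(z_h)|\le\kappa\|f\|_h+G\eta\|f\|_\infty$. By (4) and $2/K\le\epsilon^2$,
$$p_h(|f|)\le2\kappa\|f\|_h+2\epsilon^2\|f\|_\infty.$$

Let $\hat Q_h,\hat V_h$ be the optimal value functions of the untruncated model $(\hat P,\hat r)$. Put $e_h=\hat Q_h-r_h-P_h\hat V_{h+1}\in\mathcal L_h$. Since $\hat V_{h+1}/H\in\mathcal V_{h+1}$, Lemma 4 gives $\|e_h\|_h\le4H\sqrt\tau$. Also $\|e_h\|_\infty\le H$. Therefore
$$p_h(|e_h|)\le8G\sqrt\tau+2H\epsilon^2\le3H\epsilon.$$
We have $\hat Q_h-Q_h^*=e_h+P_h(\hat V_{h+1}-V_{h+1}^*)$. Backward induction with (1) gives $p_h(|\hat Q_h-Q_h^*|)\le3H^2\epsilon$.

Finally, define
$$\mathcal C_h=\Big\{f\in\mathcal L_h:\|f\|_\infty\le H,\ \max_{\pi\in\Pi}\hat\nu_h^\pi(|f|)\le5H^2\epsilon\Big\},$$
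$$b_h(s)=\frac1K+\max_{f\in\mathcal C_h}\max_a|f(s,a)|.$$
If $f\in\mathcal L_h$ and $\|f\|_\infty\le H$, then (6) shows that $\hat\nu_h^\pi(|f|)$ is within $2H\epsilon$ of $E^\pi|f(z_h)|$. So $\hat Q_h-Q_h^*\in\mathcal C_h$, which gives the first part of (7).

By the same estimate and (4), every $f\in\mathcal C_h$ has $p_h(|f|)\le14H^2\epsilon+2H/K\le15H^2\epsilon$. For a spanner $(f_i)$ of $\mathcal C_h$, we have $b_h(s)\le1/K+\sum_i\max_a|f_i(s,a)|$. By (1), $p_h(b_h)\le1/K+15dH^2\epsilon\le\beta$. ∎

### Pruning

After a sweep, call an action $a$ **retained** at $(h,s)$ if
$$\hat Q_h(s,a)\ge\max_{a'}\hat Q_h(s,a')-2b_h(s).$$
Let $\Pi'$ be the set of policies in $\Pi$ that use only retained actions. It is always nonempty, by (2) applied to $\hat Q_h$.

Suppose (7) holds. Then every action with $Q_h^*(s,a)\ge V_h^*(s)-1/K$ is retained, and every retained action satisfies
$$|\hat Q_h(s,a)-V_h^*(s)|\le3b_h(s),\qquad V_h^*(s)-Q_h^*(s,a)\le4b_h(s).\tag{11}$$
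Recall that $V_1^*(s_1)-J(\pi)=\sum_hE^\pi[V_h^*(s_h)-Q_h^*(z_h)]$. We obtain three facts.

- **(P1)** Restricting to the retained actions gives a linear MDP with the same $V^*$, for which the same $d$ and $B$ are valid.
- **(P2)** Every policy of this restricted MDP is $4H\beta$-optimal.
- **(P3)** $\Pi'$ contains an $H/K$-optimal policy, by (2) applied to $Q_h^*$.

## 4. Evaluating all survivors in one batch

**Proposition 6.** Suppose a sweep with $\Gamma H^{4/3}K^{2/3}\le N\le K$ has satisfied (6) and (7). Let $\mathcal A\subseteq\Pi'$ be nonempty and determined by the past, and let $\Gamma\le n\le K$.

There is a batch of $n$ episodes, using at most $2dH$ policies, all from $\mathcal A$, that yields estimates $\hat J$ with
$$\max_{\pi\in\mathcal A}|\hat J(\pi)-J(\pi)|\le\gamma(n):=C_1d\sqrt{H^3\iota/n}$$
with conditional probability at least $1-\delta/(2K)$. Here $C_1$ is an absolute constant.

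*Proof.* The assumption on $N$ gives $\epsilon^{3/2}\le1/(H\sqrt K)$ and $\epsilon\le K^{-1/3}\le1/\Gamma$. In particular $17\beta\le1$. Value functions, widths and moments with index $H+1$ are zero.

**Residuals.** For $\pi\in\Pi'$, put $U_h^\pi(s)=\hat Q_h(s,\pi_h(s))$. On any episode, whichever policy generated it, define
$$Y_h^\pi=R_h+U_{h+1}^\pi(s_{h+1})-\hat Q_h(z_h),\qquad Y_h^*=R_h+V_{h+1}^*(s_{h+1})-Q_h^*(z_h).$$
Both lie in $[-H,H]$. The variable $Y_h^\pi$ is observable, and it depends on $\pi$ only through $\pi_{h+1}$. Its conditional mean given $z_h$ is $f_h^\pi(z_h)$, where
$$f_h^\pi=r_h+P_hU_{h+1}^\pi-\hat Q_h\in\mathcal L_h.$$
Telescoping along an episode of $\pi$ gives
$$J(\pi)=U_1^\pi(s_1)+\sum_hE^\pi f_h^\pi(z_h).\tag{12}$$

By (7) and (11), $|Y_h^\pi-Y_h^*|\le b_h(s_h)+3b_{h+1}(s_{h+1})$. This has expectation at most $4\beta$ under every policy. Since $E[Y_h^*\mid z_h]=0$, we get $p_h(|f_h^\pi|)\le4\beta$.

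Apply (6) to the positive and negative parts of $f_h^\pi/H$. For all $\pi,\pi'\in\Pi'$,
$$|\hat\nu_h^{\pi'}(f_h^\pi)-E^{\pi'}f_h^\pi(z_h)|\le2H\big(\epsilon\sqrt{4\beta/H}+\epsilon^2\big)\le18\sqrt{dH/K}=:\omega.\tag{13}$$

**Variances.** For $\pi'\in\Pi'$, define the known quantities
$$m_h(\pi')=\hat\nu_h^{\pi'}(\hat Q_h^2),\qquad v_h(\pi')=H+\big(m_{h+1}(\pi')-m_h(\pi')+3H\big)_+.$$
Under $\pi'$,
$$E(Y_h^*)^2=E\big(R_h+V_{h+1}^*(s_{h+1})\big)^2-EQ_h^*(z_h)^2\le EV_{h+1}^*(s_{h+1})^2-EQ_h^*(z_h)^2+2H.$$
We make four replacements in this inequality.

- Replacing $Y_h^*$ by $Y_h^\pi$ costs at most $8H\beta$.
- Replacing $V_{h+1}^*(s_{h+1})$ by $\hat Q_{h+1}(z_{h+1})$ costs at most $6H\beta$, by (11).
- Replacing $Q_h^*$ by $\hat Q_h$ costs at most $2H\beta$, by (7).
- Replacing the two resulting second moments by $m_{h+1}(\pi')$ and $m_h(\pi')$ costs at most $4H^2\epsilon\le H\beta$, by (6).

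Since $17\beta\le1$, we obtain $E^{\pi'}(Y_h^\pi)^2\le m_{h+1}(\pi')-m_h(\pi')+3H$. The right side is therefore nonnegative, and its sum over $h$ telescopes. Hence
$$E^{\pi'}(Y_h^\pi)^2\le v_h(\pi'),\qquad v_h(\pi')\ge H,\qquad\sum_hv_h(\pi')\le4H^2.\tag{14}$$

**Design.** Let $x_h^\pi$ be the restriction of $\hat\nu_h^\pi$ to $\mathcal L_h$. Write it as a column vector in a basis of $\operatorname{span}\{x_h^\pi:\pi\in\mathcal A\}$. This span has dimension at most $d$.

Apply Lemma 3, with $m=2dH$, to the block-diagonal matrices with blocks $x_h^\pi x_h^{\pi\top}/v_h(\pi)$, for $\pi\in\mathcal A$. We obtain $\pi^1,\dots,\pi^{2dH}\in\mathcal A$. Abbreviate $x_{h,i}=x_h^{\pi^i}$ and $v_{h,i}=v_h(\pi^i)$, and put
$$\Sigma_h=\sum_i\frac{x_{h,i}x_{h,i}^\top}{v_{h,i}},\qquad\ell_h(\pi)=\|\Sigma_h^{-1/2}x_h^\pi\|_2.$$
Lemma 3, followed by Cauchy–Schwarz and (14), gives for all $\pi\in\mathcal A$
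$$\sum_h\frac{\ell_h(\pi)^2}{v_h(\pi)}\le1,\qquad\sum_h\ell_h(\pi)\le2H.\tag{15}$$

Play each $\pi^i$ for $n'=\lfloor n/(2dH)\rfloor\ge n/(4dH)$ consecutive episodes. Continue the last policy for any remaining episodes, and ignore their data. Let $\bar Y_{h,i}^\pi$ be the average of $Y_h^\pi$ over the $i$th group. Define
$$\hat J(\pi)=U_1^\pi(s_1)+\sum_{h,i}w_{h,i}^\pi\bar Y_{h,i}^\pi,\qquad w_{h,i}^\pi=\frac{x_h^{\pi\top}\Sigma_h^{-1}x_{h,i}}{v_{h,i}}.$$

**Bias.** The weights satisfy
$$\sum_iw_{h,i}^\pi x_{h,i}=x_h^\pi,\qquad\sum_i(w_{h,i}^\pi)^2v_{h,i}=\ell_h(\pi)^2.$$
The first identity gives $\sum_iw_{h,i}^\pi\hat\nu_h^{\pi^i}(f_h^\pi)=\hat\nu_h^\pi(f_h^\pi)$. The second, with $v_{h,i}\ge H$, gives $\sum_i|w_{h,i}^\pi|\le\sqrt{2d}\,\ell_h(\pi)$. By (12), (13) and (15),
$$|E\hat J(\pi)-J(\pi)|\le\omega\sum_h\big(1+\sqrt{2d}\,\ell_h(\pi)\big)\le72\,d\sqrt{H^3/K}.$$

**Noise.** We have $\hat J(\pi)-E\hat J(\pi)=\sum_h(\Sigma_h^{-1/2}x_h^\pi)^\top\zeta_h^\pi$, where
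$$\zeta_h^\pi=\sum_i\frac{\Sigma_h^{-1/2}x_{h,i}}{v_{h,i}}\big(\bar Y_{h,i}^\pi-E\bar Y_{h,i}^\pi\big).$$
For a unit vector $e$, the variable $e^\top\zeta_h^\pi$ is a sum of independent centred terms, one for each episode used. By (14), its variance is at most $1/n'$. By (15), $\ell_h(\pi^i)\le\sqrt{v_{h,i}}$, so each term is at most $2\sqrt H/n'$ in absolute value.

The vector $\zeta_h^\pi$ depends on $\pi$ only through $\pi_{h+1}$. Apply Bernstein's inequality with a union bound over $h$, over $\pi_{h+1}$, and over a $1/2$-net of the unit sphere. There are $\exp(O(d\iota))$ events. With probability at least $1-\delta/(2K)$, for all $h$ and $\pi\in\mathcal A$,
$$\|\zeta_h^\pi\|_2=O\Big(\sqrt{d\iota/n'}+\sqrt H\,d\iota/n'\Big)=O\Big(\sqrt{d\iota/n'}\Big).$$
The last step uses $n'\ge\Gamma/(4dH)\ge dH\iota$.

By (15), the noise is $O(H\sqrt{d\iota/n'})=O(d\sqrt{H^3\iota/n})$. Adding the bias completes the proof. ∎

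## 5. Proof of Theorem 1

Since $dH^6\Gamma^{3/2}=O(D^6d^{28}H^{12}\iota^{3/2})$, it suffices to bound the regret by
$$O\big(d\sqrt{H^3K\iota}+dH^6\Gamma^{3/2}K^{5/12}\big).$$
If $\sqrt K<H\Gamma$, play any one policy throughout. Its regret is at most $HK\le H(H\Gamma)^{7/6}K^{5/12}$, which is within this bound.

Otherwise run the following three stages, stopping as soon as $K$ episodes have been played.

**Stage 1.** Let $N_1$ be the least multiple of $dD$ that is at least $\sqrt K/H$. Run a sweep with batch length $N_1$, and restrict the MDP to the retained actions.

**Stage 2.** Let $N_2$ be the least multiple of $dD$ that is at least $\Gamma H^{4/3}K^{2/3}$. Construct the classes of Section 2 afresh for the restricted MDP, and run a sweep in it with batch length $N_2$. Let $\mathcal A$ be the resulting set $\Pi'$.

**Stage 3.** Put
$$\bar k=\lceil\log_2\log_2K\rceil-2,\qquad n_k=\big\lceil K\,2^{1-k-2^k}\big\rceil.$$
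For $k=\bar k,\bar k-1,\dots,0$, run the batch of Proposition 6 with length $n_k$. Then keep only those $\pi\in\mathcal A$ with
$$\hat J(\pi)\ge\max_{\pi'\in\mathcal A}\hat J(\pi')-2\gamma(n_k).$$

Since $n_0=K$, the stages cover all episodes. The lengths satisfy
$$n_k\le4\cdot2^{-k/2}\sqrt{Kn_{k+1}}.\tag{16}$$
This is the minimax grid of [1], with an added geometric factor that makes the batch regrets summable.

**Batches and switches.** The two sweeps use at most $2\lceil H/L\rceil$ batches. Each consists of at most $dD$ runs of a single policy. Stage 3 uses at most $\bar k+1\le\log_2\log_2K$ batches, each consisting of at most $2dH$ such runs. This gives the stated counts. They hold on every outcome, and the batch lengths do not depend on the data.

**The good event.** If Stage 3 is reached, then $N_2\le K$, so $K^{1/3}\ge\Gamma$. Since $\frac14\log_2K\le2^{\bar k}<\frac12\log_2K$,
$$\Gamma\le K^{1/3}\le\frac{4\sqrt K}{\log_2K}\le n_{\bar k}\le2K^{3/4}.$$
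Thus Proposition 5 applies to every completed sweep, and Proposition 6 applies to every completed batch of Stage 3. With probability at least $1-\delta$, all their conclusions hold. Assume this from now on. By (P1), the restriction made in Stage 1 does not change the optimal value.

**Regret of Stage 1.** Since $N_1\le2\sqrt K/H$, the regret is at most $H^2N_1\le2H\sqrt K$.

**Regret of Stage 2.** The first sweep has $\epsilon\le\sqrt{\Gamma H}\,K^{-1/4}$. By (P2), each episode of Stage 2 costs at most $64dH^3\sqrt{\Gamma H}\,K^{-1/4}$. There are at most $HN_2\le2\Gamma H^{7/3}K^{2/3}$ such episodes. Their total regret is at most $128\,dH^6\Gamma^{3/2}K^{5/12}$.

**Regret of Stage 3.** The second sweep has $\epsilon\le K^{-1/3}$. By (P2), the first batch costs at most
$$2K^{3/4}\cdot64dH^3K^{-1/3}=128\,dH^3K^{5/12}.$$

A best policy of $\Pi'$ is never eliminated, and by (P3) it is $H/K$-optimal. So every policy played in a batch $k<\bar k$ is $(4\gamma(n_{k+1})+H/K)$-optimal. By (16), these batches together cost at most
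$$H+4\sum_{k<\bar k}n_k\gamma(n_{k+1})\le H+16\,C_1d\sqrt{H^3K\iota}\sum_{k\ge0}2^{-k/2}=O\big(d\sqrt{H^3K\iota}\big).$$

Adding the three stages proves the theorem. ∎
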